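\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\step}[1]{\par\vspace{2mm}\noindent\underline{\textbf{STEP #1:}}\ \ }

\begin{document}

\title[Lengths of extremal rays]{On lengths of extremal rays of Fano orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ACC conjecture of Fujino and Ishitsuka for lengths of extremal rays.
We show that on a log Fano orbifold without curves of small degree, all isotropy groups and Cartier indices are controlled by a single point.
This proves the conjecture in every dimension for orbifold pairs with a zero-dimensional log canonical center.
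We also show that the conjecture fails over the rational numbers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $(X,\Delta)$ be a projective log canonical pair such that $-(K_X+\Delta)$ is ample. We call it an \textit{lc Fano pair}, and we set
\[
l(X,\Delta):=\min\{-(K_X+\Delta)\cdot C \mid \text{$C\subset X$ is an integral curve}\}.
\]
When $\rho(X)=1$, this is the length of the unique extremal ray.
Shokurov pointed out that lengths behave like minimal log discrepancies and log canonical thresholds, and he asked whether they satisfy the ACC (ascending chain condition).
Fujino and Ishitsuka found that the ACC fails for rays of birational type, and they proposed the following conjecture.

\begin{conj}[{\cite[Conjecture 1.3]{FI13}, \cite{May}}]\label{conj}
Let $n\in\mathbb{Z}_{>0}$ and let $I\subset[0,1]$ be a DCC set. Then the set
\[
\left\{ l(X,\Delta)\ \middle|
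\begin{array}{l}
\text{$(X,\Delta)$ is a $\mathbb{Q}$-factorial lc Fano pair with}\\
\text{$\dim X=n$, $\rho(X)=1$ and coefficients in $I$}
\end{array}\right\}
\]
satisfies the ACC.
\end{conj}

\noindent
In \cite{FI13}, the conjecture is stated for $\Delta=0$, and the version for pairs is suggested for inductive purposes.
For $\Delta=0$, Fujino and Ishitsuka prove the toric case, and Mayanskiy \cite{May} proves the case of surfaces.
We refer to \cite{FJLR} for recent work on lengths greater than the dimension.

A lower bound for the length does not bound the singularities.
For example, $\mathbb{P}(1,1,m)$ has length $1+\frac{2}{m}$, and its vertex has an isotropy group of order $m$.
Our main result says that for quotient singularities, this kind of unboundedness always comes from one point.
We write $G_x$ for the isotropy group at $x$. For a subgroup $H\subset G_x$, we write $Z(x,H)$ for the irreducible closed subset of $X$ that extends the local fixed locus of $H$ (Definition \ref{defi:stratum}).

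\begin{thm}[$={}$Theorem \ref{thm:point} and Corollary \ref{cor:index}]\label{intro:point}
Let $n\in\mathbb{Z}_{>0}$ and $\epsilon>0$. Then there is $N\in\mathbb{Z}_{>0}$ with the following property.
Let $(X,\Delta)$ be an $n$-dimensional lc Fano pair such that $X$ has quotient singularities and $l(X,\Delta)\ge\epsilon$.
Then some closed point $x_0\in X$ satisfies the following.
\begin{enumerate}
\item For every closed point $x$, there is a subgroup $H\subset G_x$ of index at most $N$ with $x_0\in Z(x,H)$.
\item If a Weil divisor $D$ is Cartier at $x_0$, then $N!\,D$ is Cartier on $X$.
\end{enumerate}
The point $x_0$ can be taken in any prescribed lc center of $(X,\Delta)$.
\end{thm}

\noindent
There is no assumption here on the Picard number or on the coefficients of $\Delta$.
From this theorem, we obtain the following case of Conjecture \ref{conj} in all dimensions.

\begin{thm}[$={}$Theorem \ref{thm:ACC}]\label{intro:ACC}
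Conjecture \ref{conj} holds for the pairs $(X,\Delta)$ such that $X$ has quotient singularities and $(X,\Delta)$ has a zero-dimensional lc center.
\end{thm}

\noindent
For such pairs with coefficients in a finite set of rational numbers, and of any Picard number, a lower bound for $l(X,\Delta)$ even bounds the Cartier index of $K_X+\Delta$ (Theorem \ref{thm:Cartier}).
We also deduce the ACC for a class of Fano varieties without boundary (Corollary \ref{cor:ACC0}). This class contains all the toric varieties treated in \cite{FI13}.

To prove Theorem \ref{intro:point}, we cut down lc centers by the method of Angehrn--Siu \cite{AS95} and Helmke \cite{Hel97} (see also \cite[Section 6]{Kol97}).
A large isotropy group makes it cheap to impose singularities at a point, as in the volume estimate of Liu \cite{Liu18}.
We use this to isolate an lc center inside $Z(x,H)$, and then apply the connectedness theorem.
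The argument needs a lower bound for the volumes of the intermediate centers. We control neither their singularities nor their boundary coefficients, so we prove the following consequence of Birkar's work \cite{Bir23}.

\begin{thm}[$={}$Theorem \ref{thm:vol}]\label{intro:vol}
For each $n$ there is $c(n)>0$ with the following property.
Let $(X,B+M)$ be an $n$-dimensional projective generalized pair, with arbitrary singularities and real coefficients, such that $A:=-(K_X+B+M)$ is nef and big.
Let $0<\epsilon\le 1$, and suppose that $A\cdot C\ge\epsilon$ for every rational curve $C$ meeting some fixed dense open subset.
Then $\vol(A)\ge c(n)\epsilon^{3n}$.
\end{thm}

The results above are over $\mathbb{C}$. Our last result shows that Conjecture \ref{conj} depends on the ground field, already for $\Delta=0$.

\begin{thm}[$={}$Theorem \ref{thm:field}]\label{intro:field}
Let $k$ be a field of characteristic zero with finite extensions of arbitrarily large degree, for instance $k=\mathbb{Q}$.
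For every $n\ge3$, the lengths of $n$-dimensional $\mathbb{Q}$-factorial klt Fano varieties over $k$ of Picard number one do not satisfy the ACC.
\end{thm}

We do not settle Conjecture \ref{conj} over $\mathbb{C}$ in full, even for orbifolds. Remark \ref{rmk:missing} describes what is missing in that case.

In Section \ref{sec:pre}, we fix notation and list the results that we use.
Section \ref{sec:vol} proves Theorem \ref{intro:vol}, and Section \ref{sec:point} proves Theorem \ref{intro:point}.
The applications to Conjecture \ref{conj} are in Section \ref{sec:ACC}.
Section \ref{sec:field} contains the examples for Theorem \ref{intro:field}.

\section{Preliminary}\label{sec:pre}

\subsection{Notation and Convention}
The ground field is $\mathbb{C}$, except in Section \ref{sec:field}. Our terminology is that of \cite{KM98}, and boundaries are $\mathbb{R}$-divisors.
An \textit{lc center} is the center of a divisor of log discrepancy zero, provided that the pair is lc at the generic point of this center.
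A pair is lc (resp.\ klt) \textit{near} a closed subset if it is so on an open neighborhood of that subset.
For $\mathbb{R}$-Cartier divisors, $D_1\preceq D_2$ means that $D_2-D_1$ is pseudo-effective.

A projective \textit{generalized pair} $(X,B+M)$ in the sense of \cite{BZ16} has three ingredients: a normal projective variety $X$, an $\mathbb{R}$-divisor $B\ge0$, and the push-forward $M$ of a nef $\mathbb{R}$-divisor $M'$ on a resolution of $X$. It is required that $K_X+B+M$ is $\mathbb{R}$-Cartier.

\subsection{Quotient singularities}
Let $X$ be a projective variety with quotient singularities. It is klt and $\mathbb{Q}$-factorial. It is the coarse space of a smooth Deligne--Mumford stack $\mathcal{X}$ whose stabilizers are trivial in codimension one.
Let $G_x$ be the stabilizer at a closed point $x$.
A \textit{chart} at $x$ is a smooth affine $G_x$-variety $U$ with a fixed point $u$, together with an \'etale morphism $[U/G_x]\to\mathcal{X}$ that sends $u$ to $x$ and identifies the stabilizers there.
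The morphism $U\to X$ is \'etale in codimension one.

A Weil divisor $D$ gives a line bundle on $\mathcal{X}$, and $G_x$ acts on its fiber by a character $\chi_{D,x}$. The order of $\chi_{D,x}$ is the Cartier index of $D$ at $x$.

\begin{defi}\label{defi:stratum}
Let $H\subset G_x$ be a subgroup. Let $\mathcal{I}_H$ be the stack of pairs $(y,\varphi)$, where $y$ is a point of $\mathcal{X}$ and $\varphi:H\to G_y$ is an injective homomorphism.
Over a chart $U$, it is the disjoint union of the fixed loci $U^{\varphi(H)}$. Hence it is smooth, and it is finite over $\mathcal{X}$.
We define $Z(x,H)\subset X$ as the image of the connected component of $\mathcal{I}_H$ that contains $x$ with the inclusion $H\subset G_x$.
\end{defi}

\begin{rmk}\label{rmk:stratum}
The set $Z(x,H)$ is closed and irreducible. Let $(y,\varphi)$ be a closed point of the component above, and let $(U,u)$ be a chart at $y$.
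\begin{enumerate}
\item Characters of $H$ are locally constant in families. So neither the isomorphism class of the $H$-module $T_uU$ nor the character $\chi_{D,y}\circ\varphi$ depends on $(y,\varphi)$.
\item Let $H'\subset H$ be a subgroup. If $\varphi(H')$ acts trivially on an irreducible subvariety of $U$ through $u$, then the image of this subvariety lies in $Z(x,H')$.
\end{enumerate}
\end{rmk}

\subsection{Known results}
The first theorem is the general form of \cite[Theorem 1.1]{Bir23}, with the two auxiliary constants set to $\frac13$ and $1$.

\begin{thm}[{\cite[Section 4]{Bir23}}]\label{thm:Birkar}
For each $n$ there is $m\in\mathbb{Z}_{>0}$ with the following property.
Let $X$ be an $n$-dimensional projective $\frac13$-lc variety, and let $P$ be a nef and big $\mathbb{R}$-divisor with $K_X\preceq P$.
Suppose that $P=E+R$, where $E$ is integral and pseudo-effective, and all nonzero coefficients of $R$ are at least $1$.
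Then $|mP|$ defines a birational map. In particular, $\vol(P)\ge m^{-n}$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{FH23}}]\label{thm:adj}
Let $(X,\Gamma)$ be a projective pair with $\Gamma\ge0$, not necessarily lc, and let $\nu:S^\nu\to X$ be the normalization of an lc center.
Then there is a generalized pair $(S^\nu,B+M)$ with $K_{S^\nu}+B+M\sim_{\mathbb{R}}\nu^*(K_X+\Gamma)$.
\end{thm}

The next theorem is needed only in Section \ref{sec:ACC}.

\begin{thm}\label{thm:known}
Fix the dimension $n$.
\begin{enumerate}
\item \textup{(\cite[Theorem 1.4]{HMX14})} Every DCC set $I$ has a finite subset $I_0$ with the following property. If an lc pair has coefficients in $I$, and some lc center lies on all components of the boundary, then the coefficients are in $I_0$.
\item \textup{(\cite[Corollary 1.10]{HMX14})} For an lc Fano variety $X$, let $r(X)$ be the largest $r$ such that $-K_X\sim_{\mathbb{R}}rH$ with $H$ Cartier. The numbers $r(X)$ satisfy the ACC.
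\item \textup{(\cite[Subsection 6.2]{CGN}, based on \cite{Nak16}; see also \cite{HLS})} For a finite set $I_0\subset[0,1]$, there are $a_1,\dots,a_p>0$ with $\sum a_i=1$ and a finite set $J\subset[0,1]\cap\mathbb{Q}$ with the following property. For every lc pair $(X,\Delta)$ with coefficients in $I_0$, we can write $\Delta=\sum a_i\Delta_i$, where each $(X,\Delta_i)$ is lc with coefficients in $J$.
\item \textup{(\cite[Theorem 1.8]{Bir19})} For a finite set $J\subset[0,1]\cap\mathbb{Q}$, there is $q\in\mathbb{Z}_{>0}$ with the following property. Let $(X,\Delta)$ be lc with coefficients in $J$ and with $X$ klt. Then near any point, there is $\Delta^+\ge\Delta$ such that $(X,\Delta^+)$ is lc and $q(K_X+\Delta^+)\sim0$.
\item \textup{(\cite[Theorem 18.2]{Fuj11})} An lc Fano pair satisfies $l(X,\Delta)\le2n$.
\end{enumerate}
\end{thm}

\section{Lower bounds for volumes}\label{sec:vol}
This section is devoted to Theorem \ref{intro:vol}.
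We cannot apply Theorem \ref{thm:Birkar} to $A$ itself, because $A$ has no integrality property.
We shall construct a divisor that is comparable to $A$ and whose fractional part has small support.

\begin{thm}\label{thm:vol}
For each $n$ there is $c(n)>0$ with the following property.
Let $(X,B+M)$ be an $n$-dimensional projective generalized pair such that $A:=-(K_X+B+M)$ is nef and big.
Let $0<\epsilon\le1$, and suppose that $A\cdot C\ge\epsilon$ for every rational curve $C$ meeting some fixed dense open subset.
Then $\vol(A)\ge c(n)\epsilon^{3n}$.
\end{thm}

\begin{proof}
Set $k:=\lceil 4n/\epsilon\rceil$. On any model over $X$, we write $L$ for the pull-back of $\frac12A$.

\step{1}
We show that $K_Y+kL$ is pseudo-effective on every resolution $Y$ of $X$.

Otherwise, by \cite{BDPP13}, there is a covering family of irreducible curves $C$ with $-K_Y\cdot C>kL\cdot C$.
By the theorem of Miyaoka and Mori \cite[Theorem II.5.8]{Kol96}, a general point of $Y$ lies on a rational curve $C'$ with
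\[
L\cdot C'\le 2n\,\frac{L\cdot C}{-K_Y\cdot C}<\frac{2n}{k}\le\frac{\epsilon}{2}.
\]
The image of $C'$ in $X$ contradicts the assumption.
By push-forward, $K+kL$ is then pseudo-effective on every projective $\mathbb{Q}$-factorial model over $X$.

\step{2}
We pass to a terminal model.

By \cite{BCHM10}, there is a projective birational morphism $W\to X$ such that $W$ is $\mathbb{Q}$-factorial and terminal, and $K_W$ is nef over $X$.
Take a resolution $p:Y\to W$ on which $M'$ is defined. Write the pull-back of $K_X+B+M$ as $p^*K_W+M'+B_Y$.
Then $-B_Y$ is nef over $X$, and the push-forward of $B_Y$ to $X$ is $B$. So $B_Y\ge0$ by the negativity lemma.
Since $L+p_*M'$ is big, there is an $\mathbb{R}$-divisor $F\ge0$ on $W$ such that $-K_W\equiv L+F$. By STEP 1, we have
\begin{equation}\label{eq:F}
L+F\preceq kL.
\end{equation}

\step{3}
We construct a divisor $D$ comparable to $L$.

Write $F=F_1+F_2$, where $F_1$ collects the components with coefficient at least $\frac{1}{4k}$, and $F_2$ collects the others.
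On a log resolution of $(W,F_2)$, add one half of the reduced exceptional divisor to the strict transform of $2kF_2$. The resulting pair is $\frac12$-lc.
Let $\pi:(V,\Theta)\to W$ be a minimal model of it over $W$ (\cite{BCHM10}).
Then $(V,\Theta)$ is $\mathbb{Q}$-factorial and $\frac12$-lc, and $\Theta=2k\pi_*^{-1}F_2+\frac12G$, where $G$ is the sum of the $\pi$-exceptional prime divisors.
The negativity lemma gives
\begin{equation}\label{eq:neg}
K_V+\Theta\le\pi^*(K_W+2kF_2).
\end{equation}
Since $W$ is terminal, we have $K_V\ge\pi^*K_W$, and so $G\le4k\pi^*F_2$.
Let $\Sigma$ be the sum of $G$ and the reduced strict transform of $F_1$. Then $\Sigma\le4k\pi^*F$.

We define
\[
D:=K_V+\Theta-2k\pi^*(K_W+F)\equiv K_V+\Theta+2kL.
\]
The contributions of $F_2$ cancel outside $G$. Hence the fractional part of $D$ is supported in $\Sigma$.
STEP 1 gives $kL\preceq D$. Combining this with \eqref{eq:F}, \eqref{eq:neg} and $K_W\preceq0$, we get
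\begin{equation}\label{eq:D}
kL\preceq D\preceq2k^2L,\qquad K_V\preceq D,\qquad \Sigma\preceq4k^2L\preceq4kD.
\end{equation}

\step{4}
We apply Theorem \ref{thm:Birkar} on a minimal model of $D$.

Since $L$ is nef and big, there is a big boundary $\Theta'\equiv\Theta+2kL$ such that $(V,\Theta')$ is $\frac13$-lc.
Let $V'$ be a minimal model of $(V,\Theta')$ (\cite{BCHM10}), and let $D'$ and $\Sigma'$ be the push-forwards of $D$ and $\Sigma$.
Then $V'$ is $\mathbb{Q}$-factorial and $\frac13$-lc, and $D'$ is nef and big with $\vol(D')=\vol(D)$. We set
\[
P:=8kD',\qquad E:=\lfloor P\rfloor-\Sigma',\qquad R:=P-E.
\]
The fractional part of $P$ is supported in $\Sigma'$. So the nonzero coefficients of $R$ are at least $1$, and $E\ge P-2\Sigma'$.
By \eqref{eq:D}, the divisor $E$ is pseudo-effective and $K_{V'}\preceq P$.
Theorem \ref{thm:Birkar} gives $\vol(P)\ge m^{-n}$, and therefore
\[
\vol(A)\ge\vol(L)\ge\frac{\vol(D)}{(2k^2)^n}\ge\frac{1}{(16mk^3)^n}.
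\]
The theorem follows because $k\le5n/\epsilon$.
\end{proof}

\section{Isotropy groups of log Fano orbifolds}\label{sec:point}
Throughout this section, $(X,\Delta)$ is an $n$-dimensional lc Fano pair such that $X$ has quotient singularities and $l(X,\Delta)\ge\epsilon$. We may assume $\epsilon\le1$.
We fix an ample $\mathbb{Q}$-divisor $L$ such that $-(K_X+\Delta)-L$ and $L+\frac12(K_X+\Delta)$ are ample. Thus $L\cdot C\ge\frac\epsilon2$ for every curve $C$. We set
\[
\theta:=\frac1{4n},\qquad \delta:=\min_{1\le d\le n}c(d)\Bigl(\frac\epsilon4\Bigr)^{3d},
\]
and we fix an integer $\kappa\ge2$ with $\kappa\delta>2^n\bigl(\frac{n+1}{\theta}\bigr)^n$. These three numbers depend only on $n$ and $\epsilon$.

\subsection{Cutting down lc centers along a closed subset}
We first introduce the objects on which the induction runs.

\begin{defi}
Let $Z\subset X$ be a nonempty closed subset and let $t>0$.
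A \textit{$(t,Z)$-datum} $(\Gamma,S)$ consists of an $\mathbb{R}$-divisor $\Gamma\ge0$ and a subvariety $S\subset X$ with the following conditions:
\begin{itemize}
\item $-(K_X+\Gamma)-tL$ is ample.
\item $(X,\Gamma)$ is lc near $Z$.
\item Either $S$ is the only lc center of $(X,\Gamma)$ that meets $Z$, or $(X,\Gamma)$ is klt near $Z$ and $S=X$.
\end{itemize}
\end{defi}

The next lemma is the usual tie breaking (cf.\ \cite[6.9]{Kol97}).

\begin{lem}\label{lem:tie}
Suppose that $\Gamma$ satisfies the first two conditions above. Let $S$ be minimal among the lc centers of $(X,\Gamma)$ that meet $Z$.
Then for every sufficiently small $\eta>0$, there is a $(t,Z)$-datum $(\Gamma',S)$ with $\Gamma'\ge(1-\eta)\Gamma$.
\end{lem}

\begin{proof}
Take an effective ample divisor $A$ that contains $S$ and no other lc center meeting $Z$.
Since $X$ is klt, the pair $(X,(1-\eta)\Gamma)$ is klt near $Z$.
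Let $\lambda$ be the lc threshold of $A$ for this pair near $Z$, and set $\Gamma':=(1-\eta)\Gamma+\lambda A$.
Since $S\subset A$, we have $\lambda\to0$ as $\eta\to0$. So the ampleness condition is preserved.

Now fix a log resolution of $(X,\Gamma+A)$. For small $\eta$, it shows that every lc center of $(X,\Gamma')$ meeting $Z$ is an lc center of $(X,\Gamma)$. Such a center lies in $A$, so it is $S$.
\end{proof}

\begin{lem}\label{lem:center}
Let $(\Gamma,S)$ be a $(t,Z)$-datum with $t\ge\frac12$, and set $d:=\dim S$.
\begin{enumerate}
\item If $d\ge1$, then $L^d\cdot S\ge\delta$.
\item Let $(U,u)$ be a sufficiently small chart at $y\in S\cap Z$. Then the reduced preimage $\widetilde S\subset U$ of $S$ is irreducible, and $\operatorname{mult}_u\widetilde S\le2^n$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take the generalized pair on $S^\nu$ given by Theorem \ref{thm:adj}, or take $(X,\Gamma)$ if $S=X$.
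Add the pull-back of the ample divisor $-(K_X+\Gamma)-\frac12L$ to its nef part.
Then Theorem \ref{thm:vol} applies to the pull-back of $\frac12L$, which has degree at least $\frac\epsilon4$ on every curve.

For (2), we may assume $S\ne X$. Let $\widetilde\Gamma$ be the pull-back of $\Gamma$.
Since $U\to X$ is \'etale in codimension one, the pair $(U,\widetilde\Gamma)$ is lc, and its lc centers are the irreducible components of $\widetilde S$.
An intersection of lc centers is a union of lc centers (\cite[Theorem 9.1]{Fuj11}). So only one component passes through $u$, and it is a minimal lc center.
It has rational singularities by \cite[Theorem 7.2]{FG12}.
A $d$-dimensional rational singularity of embedding dimension at most $n$, with $d\ge1$, has multiplicity at most $\binom{n-1}{d-1}$ (\cite[Theorem 3.1]{HW15}; see also \cite{Hel97}).
\end{proof}

In the situation of (2), we write $e(y,S)$ for the order of the image of $G_y$ in $\operatorname{Aut}(\widetilde S)$.
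The following lemma is the key step. It says that $S$ can be cut down at small cost when $e(y,S)$ is large.

\begin{lem}\label{lem:cut}
Let $(\Gamma,S)$ be a $(t,Z)$-datum with $t\ge\frac12$. Suppose that $e(y,S)\ge\kappa$ for some $y\in S\cap Z$.
Then for every $\eta>0$, there is a $(t-\theta,Z)$-datum $(\Gamma',S')$ with $S'\subsetneq S$ and $\Gamma'\ge(1-\eta)\Gamma$.
\end{lem}

\begin{proof}
We use the notation of Lemma \ref{lem:center}, and we set $g:=|G_y|$. Since $\kappa\ge2$, we have $d\ge1$.

\step{1}
We find a section on $S$ that vanishes to high order at $u$.

Let $\mathfrak{n}$ be the maximal ideal of $\mathcal{O}_{\widetilde S,u}$. The ring of $G_y$-invariants of $\mathcal{O}_{\widetilde S,u}$ has the same completion as $\mathcal{O}_{S,y}$.
Let $\mathfrak{q}\subset\mathcal{O}_{S,y}$ be the ideal that corresponds to the invariant part of $\mathfrak{n}^g$.
For any valuation $v$ centered at $u$, the product of the $g$ translates of a general element of $\mathfrak{n}$ has value $g\cdot v(\mathfrak{n})$.
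So $\mathfrak{q}\mathcal{O}_{\widetilde S,u}$ and $\mathfrak{n}^g$ have the same integral closure.
The quotient map of $\widetilde S$ has degree $e(y,S)$. Hence the Hilbert--Samuel multiplicity of $\mathfrak{q}$ is
\[
\frac{g^d\operatorname{mult}_u\widetilde S}{e(y,S)}\le\frac{2^ng^d}{\kappa}.
\]
Let $k$ be large and divisible, and set $j:=\bigl\lceil\frac{k(d+1)}{\theta g}\bigr\rceil$. Then
\[
\dim\mathcal{O}_{S,y}/\mathfrak{q}^j\le\frac{2^n}{\kappa}\Bigl(\frac{d+1}{\theta}\Bigr)^d\frac{k^d}{d!}+o(k^d).
\]
By Lemma \ref{lem:center}(1) and the choice of $\kappa$, this is less than $h^0(S,kL|_S)$.
So some nonzero section $s_S$ of $kL|_S$ lies in $\mathfrak{q}^j$ at $y$.

We may assume that $s_S$ lifts to $X$ and that $\mathcal{I}_S\otimes\mathcal{O}_X(kL)$ is globally generated.
Let $s$ be a general lift, and set
\[
D:=\frac\theta k\operatorname{div}(s)\sim_{\mathbb{Q}}\theta L,\qquad \mu:=jg.
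\]
Then $\frac{\theta\mu}{k}\ge d+1$. A local equation $f$ of $s$ on $U$ lies in $\mathfrak{m}_u^\mu+\mathcal{I}_{\widetilde S}$.

\step{2}
We show that $(X,(1-\eta')\Gamma+D)$ is not klt at $y$ when $\eta'>0$ is small.

It suffices to check this on $U$. If $S=X$, then the pull-back of $D$ has multiplicity at least $n+1$ at $u$, and we are done.

Suppose $S\ne X$. Take generators $z=(z_1,\dots,z_r)$ of the coordinate ring of $U$, and write
$f=f_0+\sum_{|\alpha|=\mu}h_\alpha(z-z(u))^\alpha$ with $f_0\in\mathcal{I}_{\widetilde S}$. For $w\in\widetilde S$, we set
\[
f_w:=f_0+\sum_{|\alpha|=\mu}h_\alpha(z-z(w))^\alpha\in\mathfrak{m}_w^\mu+\mathcal{I}_{\widetilde S}.
\]
On a log resolution of $(U,\widetilde\Gamma)$, take a divisor $E$ of log discrepancy zero that dominates $\widetilde S$.
Let $w$ be general, and take a general point of $E$ over $w$.
There are local coordinates $\tau,y_1,\dots,y_{n-1}$ at this point such that $E=\{\tau=0\}$ and the fiber of $E$ over $w$ is $\{\tau=y_1=\dots=y_d=0\}$.
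Then $\mathfrak{m}_w$ pulls back into $(\tau,y_1,\dots,y_d)$, and $\mathcal{I}_{\widetilde S}$ pulls back into $(\tau)$.

Let $v$ be the monomial valuation with weight $\mu$ on $\tau$ and weight $1$ on $y_1,\dots,y_d$.
Its center is $w$, its log discrepancy for $(U,\widetilde\Gamma)$ is $d$, and $v(f_w)\ge\mu$.
So its log discrepancy for $\bigl(U,(1-\eta')\widetilde\Gamma+\frac\theta k\operatorname{div}(f_w)\bigr)$ is at most
\[
d+\eta'\mu\operatorname{ord}_E\widetilde\Gamma-(d+1).
\]
This bound does not depend on $w$, and it is negative for small $\eta'$.
It stays negative if we replace $(1-\eta')\widetilde\Gamma$ with a slightly smaller $\mathbb{Q}$-divisor.
Now let $w$ tend to $u$ along a curve. The semicontinuity of multiplier ideals (\cite[Corollary 9.5.39]{Laz04}) shows that the pair with $f_u=f$ is not klt at $u$.

\step{3}
We construct $(\Gamma',S')$.

The pair $(X,(1-\eta')\Gamma)$ is klt near $Z$. Let $\lambda$ be the lc threshold of $D$ for this pair near $Z$, and set $\Gamma'':=(1-\eta')\Gamma+\lambda D$.
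By STEP 2, we have $0<\lambda\le1$. So $-(K_X+\Gamma'')-(t-\theta)L$ is ample for small $\eta'$.

Every lc center of $(X,\Gamma'')$ that meets $Z$ is a proper subvariety of $S$. This is clear if $S=X$.
Otherwise, $s$ is a general member of a linear system that is free outside $S$. So the pair is klt outside $S$ on a neighborhood of $Z$ (\cite[Theorem 4.8]{Kol97}).
It is also klt at the generic point of $S$, because $s_S\ne0$.
We conclude by applying Lemma \ref{lem:tie} to $\Gamma''$ and a minimal such center $S'$.
\end{proof}

\subsection{The distinguished point}
We are now ready to prove Theorem \ref{intro:point}. Set $N:=\kappa^{n+1}$.

\begin{thm}\label{thm:point}
There is a closed point $x_0\in X$ with the following property: for every closed point $x$, some subgroup $H_0\subset G_x$ of index at most $N$ satisfies $x_0\in Z(x,H_0)$.
The point $x_0$ can be taken in any prescribed lc center of $(X,\Delta)$.
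\end{thm}

\begin{proof}
We construct a subvariety $V$ all of whose closed points have this property.

\step{1}
We construct $V$.

If $(X,\Delta)$ is klt, then $(\Delta,X)$ is a $(1,X)$-datum.
Otherwise, we obtain a $(1,X)$-datum by applying Lemma \ref{lem:tie} to a minimal lc center inside the prescribed one.
We apply Lemma \ref{lem:cut} with $Z=X$ for as long as its assumption holds. This happens at most $n$ times.
We end with a $(\frac34,X)$-datum $(\Gamma_V,V)$ such that
\begin{equation}\label{eq:V}
e(y,V)<\kappa\quad\text{for every closed point }y\in V.
\end{equation}

\step{2}
We choose a subgroup $H\subset G_x$.

Let $T$ be the tangent space of a chart at $x$. We start with $H=G_x$.
If some vector of $T\setminus T^H$ has an $H$-orbit with fewer than $\kappa$ elements, we replace $H$ with the stabilizer of this vector.
Each replacement increases $\dim T^H$. So we end with a subgroup $H$ of index at most $\kappa^n$ such that
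\begin{equation}\label{eq:H}
T^{H'}=T^H\quad\text{for every subgroup $H'\subset H$ of index less than $\kappa$}.
\end{equation}
We set $Z:=Z(x,H)$.

\step{3}
We show that if $(\Gamma,S)$ is a $(t,Z)$-datum with $t\ge\frac12$ and $S\not\subset Z$, then $e(y,S)\ge\kappa$ for every closed point $y\in S\cap Z$.

Take $\varphi:H\to G_y$ and a chart $(U,u)$ as in Remark \ref{rmk:stratum}. Let $H'$ be the kernel of the action of $H$ on $\widetilde S$.
Suppose $e(y,S)<\kappa$. Then $[H:H']<\kappa$.
By \eqref{eq:H} and Remark \ref{rmk:stratum}(1), the smooth loci $U^{\varphi(H)}\subset U^{\varphi(H')}$ have the same tangent space at $u$. So they agree near $u$.
Hence $\varphi(H)$ acts trivially on $\widetilde S$. Remark \ref{rmk:stratum}(2) gives $S\subset Z$, which is a contradiction.

\step{4}
We show that $Z\cap V\ne\emptyset$.

Suppose not. Then $V$ is an lc center of $(X,\Gamma_V)$, and this pair is klt near $Z$.
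For small $\eta_0>0$, the pair $((1+\eta_0)\Gamma_V,X)$ is a $(\frac34,Z)$-datum.
By STEP 3, we can apply Lemma \ref{lem:cut} repeatedly until the center lies in $Z$. This takes at most $n$ steps.
We choose $\eta$ in the lemma so that $(1-\eta)^n(1+\eta_0)\ge1$.
The result is a $(\frac12,Z)$-datum $(\Gamma,S)$ with $S\subset Z$ and $\Gamma\ge\Gamma_V$.

The non-klt locus of $(X,\Gamma)$ coincides with $S$ on a neighborhood of $Z$, so $S$ is one of its connected components.
This locus also contains $V$, which is disjoint from $S$.
Since $-(K_X+\Gamma)$ is ample, this contradicts the Koll\'ar--Shokurov connectedness theorem (\cite[Theorem 17.4]{Kol92}).

\step{5}
We define $H_0$.

Take $y\in Z\cap V$ and $\varphi:H\to G_y$ as above. Let $H_0$ be the kernel of the action of $H$ on the preimage $\widetilde V$ of $V$ in a chart at $y$.
By \eqref{eq:V}, we have $[G_x:H_0]\le\kappa^{n+1}$. By Remark \ref{rmk:stratum}(2), we have $V\subset Z(x,H_0)$.
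Since $V$ does not depend on $x$, any closed point $x_0\in V$ works.
\end{proof}

\begin{cor}\label{cor:index}
Let $x_0$ be as in Theorem \ref{thm:point}.
\begin{enumerate}
\item If a Weil divisor $D$ is Cartier at $x_0$, then $N!\,D$ is Cartier on $X$.
\item We have $|G_x|\le N|G_{x_0}|$ for every $x$. All the points with $|G_x|>N$ lie in one connected component of $\operatorname{Sing}X$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $H_0\subset G_x$ as in the theorem.
For (1), Remark \ref{rmk:stratum}(1) shows that $\chi_{D,x}$ is trivial on $H_0$. So its order is at most $N$.
For (2), note that $H_0$ embeds into $G_{x_0}$. If $|G_x|>N$, then $H_0$ is nontrivial. In that case $Z(x,H_0)$ is an irreducible subset of $\operatorname{Sing}X$ that contains both $x$ and $x_0$.
\end{proof}

\section{ACC for lengths}\label{sec:ACC}
When the pair has a zero-dimensional lc center, we can take this center as $x_0$.
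The theory of complements bounds the index at that point, and Corollary \ref{cor:index} carries the bound to all of $X$.

\begin{lem}\label{lem:local}
Let $J$ and $q$ be as in Theorem \ref{thm:known}(4).
Let $(X,\Delta)$ be an $n$-dimensional lc pair with coefficients in $J$, where $X$ is $\mathbb{Q}$-factorial and klt.
If a closed point $x_0$ is an lc center, then $q(K_X+\Delta)$ is Cartier at $x_0$.
\end{lem}

\begin{proof}
Take $\Delta^+$ near $x_0$ as in Theorem \ref{thm:known}(4).
The divisor $\Delta^+-\Delta$ is effective and $\mathbb{Q}$-Cartier, and $(X,\Delta^+)$ is lc. So this divisor does not pass through the lc center $x_0$.
\end{proof}

From now on, we replace $q$ with a multiple so that $qJ\subset\mathbb{Z}$.

\begin{thm}\label{thm:Cartier}
Let $n\in\mathbb{Z}_{>0}$ and $\epsilon>0$, and let $J\subset[0,1]\cap\mathbb{Q}$ be a finite set. Then there is $N'\in\mathbb{Z}_{>0}$ with the following property.
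Let $(X,\Delta)$ be an $n$-dimensional lc Fano pair with coefficients in $J$ and $l(X,\Delta)\ge\epsilon$.
If $X$ has quotient singularities and $(X,\Delta)$ has a zero-dimensional lc center, then $N'(K_X+\Delta)$ is Cartier.
\end{thm}

\begin{proof}
By Lemma \ref{lem:local} and Corollary \ref{cor:index}, we can take $N'=N!\,q$.
\end{proof}

\begin{thm}\label{thm:ACC}
Conjecture \ref{conj} holds for the pairs $(X,\Delta)$ such that $X$ has quotient singularities and $(X,\Delta)$ has a zero-dimensional lc center.
\end{thm}

\begin{proof}
It is enough to fix $\epsilon>0$ and treat the pairs with $l(X,\Delta)\ge\epsilon$.
Let $x_0$ be a zero-dimensional lc center. We write
\[
\Delta=\Delta_0+\sum_jb_jD_j,
\]
where $\Delta_0$ collects the components through $x_0$, and the $D_j$ are the other components.
The pair $(X,\Delta_0)$ is lc, and $x_0$ is one of its lc centers.
By Theorem \ref{thm:known}(1), its coefficients lie in a fixed finite set.
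By Theorem \ref{thm:known}(3), we have $\Delta_0=\sum_{i=1}^pa_i\Delta_i$, where each $(X,\Delta_i)$ is lc with coefficients in $J$. Here the $a_i$ and $J$ depend only on $n$ and $I$.

Log discrepancies depend affinely on the boundary, and they are non-negative for each $(X,\Delta_i)$. So $x_0$ is an lc center of every $(X,\Delta_i)$.
Set $N':=N!\,q$. By Lemma \ref{lem:local} and Corollary \ref{cor:index}, the latter applied to $(X,\Delta)$, all the divisors $N'(K_X+\Delta_i)$ and $N'D_j$ are Cartier.

Let $C$ be a curve computing $l(X,\Delta)$. The numbers
\[
u_i:=-N'(K_X+\Delta_i)\cdot C,\qquad v_j:=N'D_j\cdot C
\]
are integers, and
\[
N'\,l(X,\Delta)=\sum_ia_iu_i-\sum_jb_jv_j.
\]
Since $\rho(X)=1$, we have $v_j>0$, and $C$ has minimal degree for every ample divisor.
So Theorem \ref{thm:known}(5) gives $u_i\le2nN'$.
We also have $\sum a_iu_i>0$, so the $u_i$ are bounded from below.
Hence the first sum takes finitely many values.
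The second sum is a finite sum of elements of $I$, and such sums form a DCC set.
Therefore the difference belongs to an ACC set.
\end{proof}

The boundary can also serve as an auxiliary datum for computing $l(X):=l(X,0)$.

\begin{cor}\label{cor:ACC0}
Let $n\in\mathbb{Z}_{>0}$ and $0<\gamma<1$, and let $J\subset[0,1]\cap\mathbb{Q}$ be a finite set.
Consider the $n$-dimensional Fano varieties $X$ with quotient singularities and $\rho(X)=1$ that admit a boundary $\Delta$ with the following conditions:
\begin{itemize}
\item $\Delta$ has coefficients in $J$, and $\Delta\preceq-\gamma K_X$.
\item $(X,\Delta)$ is lc and has a zero-dimensional lc center.
\end{itemize}
Then their lengths $l(X)$ satisfy the ACC.
\end{cor}

\begin{proof}
We may assume $l(X)\ge\epsilon$, so that $l(X,\Delta)\ge(1-\gamma)\epsilon$.
By Theorem \ref{thm:Cartier}, the divisor $-N'(K_X+\Delta)$ is ample and Cartier for a fixed $N'$.
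Let $H$ be the ample generator of $\operatorname{Pic}X\simeq\mathbb{Z}$, and let $C$ be a curve computing $l(X)$.
Then $H\cdot C$ is a positive integer at most $2nN'$.
Since $l(X)=r(X)\,(H\cdot C)$, the claim follows from Theorem \ref{thm:known}(2).
\end{proof}

\begin{rmk}
\begin{enumerate}
\item Let $X$ be a $\mathbb{Q}$-factorial toric Fano variety with $\rho(X)=1$. Let $\Delta$ be the sum of its invariant prime divisors, omitting one of largest degree. Then Corollary \ref{cor:ACC0} applies with $J=\{1\}$ and $\gamma=\frac{n}{n+1}$. This recovers the main theorem of \cite{FI13}.
\item The lc center is needed in Theorem \ref{thm:Cartier}, as $\mathbb{P}(1,1,m)$ shows.
\item The assumption $\rho(X)=1$ is needed in Theorem \ref{thm:ACC}. On the Hirzebruch surface $\mathbb{F}_1$, let $E$ be the negative section, $E'$ a section disjoint from $E$, and $F$ a fiber. For $0<b<\frac12$, we have $l(\mathbb{F}_1,E'+F+bE)=b$.
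\end{enumerate}
\end{rmk}

\begin{rmk}\label{rmk:missing}
Let $X$ be any Fano variety with quotient singularities, $\rho(X)=1$ and $l(X)\ge\epsilon$.
Suppose that we could always find an ample Weil divisor $D$ that is Cartier at the single point $x_0$ and satisfies $D\preceq-aK_X$, with $a$ depending only on $n$ and $\epsilon$.
Then Corollary \ref{cor:index} and the proof of Corollary \ref{cor:ACC0} would give the ACC for all these $l(X)$.
We do not know how to construct $D$ in general.
\end{rmk}

\section{Lengths over non-closed fields}\label{sec:field}
In this section, divisors, curves and Picard numbers are taken over a field $k$, and degrees are computed over $k$.
The examples are cones with many conjugate rulings of small degree. Only the union of these rulings is a curve over $k$.

\begin{thm}\label{thm:field}
Let $k$ be a field of characteristic zero with finite extensions of arbitrarily large degree.
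For every $n\ge3$, the lengths of $n$-dimensional $\mathbb{Q}$-factorial klt Fano varieties over $k$ of Picard number one do not satisfy the ACC.
\end{thm}

\begin{proof}
Let $f(z,t)$ be an irreducible binary form over $k$ of degree $m\ge2$. Set $c:=m^5$, and define
\[
R:=k[w,x,z,t,y_1,\dots,y_{n-2}]/(wx-f(z,t)),\qquad X:=\operatorname{Proj}R,
\]
with $\deg w=m$, $\deg x=m^2$, $\deg z=\deg t=m+1$ and $\deg y_i=c$.

The element $w$ is prime, and $R[w^{-1}]$ is factorial. So $R$ is factorial by Nagata's criterion.
Let $P$ be the closed point of degree $m$ defined by $w=x=y_1=\dots=y_{n-2}=0$.
The grading action has trivial stabilizers outside $P$ and $\{z=t=0\}$, hence in codimension one.
It follows that $\operatorname{Cl}X$ is generated by $\mathcal{O}(1)$, and that
\[
-K_X=\mathcal{O}\bigl((n-2)c+2(m+1)\bigr).
\]
Geometrically, $\operatorname{Spec}R$ is the product of an isolated compound Du Val singularity and an affine space. So $X$ is klt.
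Thus $X$ is a $\mathbb{Q}$-factorial klt Fano variety of dimension $n$ with $\rho(X)=1$.

We claim that the minimum of $\mathcal{O}(c)\cdot C$ over all integral curves $C$ is $\frac{m}{m+1}$.
Since $\mathcal{O}(c)$ is Cartier outside $P$, we have $\mathcal{O}(c)\cdot C\ge1$ if $P\notin C$.
Suppose $P\in C$, and consider the projection from $X$ to the surface $\operatorname{Proj}k[w,x,z,t]/(wx-f)$.

If the projection does not contract $C$, then the forms of degree $m^2(m+1)$ in $w,x,z,t$ define a non-constant map on $C$. So $\mathcal{O}(m^2(m+1))\cdot C\ge1$, and again $\mathcal{O}(c)\cdot C\ge1$.

Otherwise, $C$ lies in $\{w=x=0\}$.
Geometrically, this locus is the union of $m$ copies of $\mathbb{P}(m+1,c,\dots,c)\simeq\mathbb{P}^{n-2}$, and $\mathcal{O}((m+1)c)$ restricts to the hyperplane class on each.
Each geometric point of $P$ lies on exactly one copy, and distinct points lie on distinct copies.
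So $C$ has at least $m$ geometric components, and $\mathcal{O}(c)\cdot C\ge\frac{m}{m+1}$.
Equality holds for the integral curve defined by $w=x=0$ and $y_i=0$ for $i\ge2$. This proves the claim.

We obtain
\[
l(X)=\frac{m}{m+1}\cdot\frac{(n-2)c+2(m+1)}{c}=(n-2)-\frac{n-2}{m+1}+\frac{2}{m^4}.
\]
These numbers are less than $n-2$, and they tend to $n-2$ as $m\to\infty$. Hence they contain a strictly increasing sequence.
\end{proof}

\end{document}
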